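# Nonlinear Vainshtein Mechanism in Binary Pulsars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve in closed form the static two-body problem of the cubic Galileon deep inside the Vainshtein radius, for any mass ratio, and use the solution to compute the scalar radiation of a binary. The masses enter through one angle $\alpha$, fixed by $\alpha-\sin\alpha\cos\alpha=\pi M_2/(M_1+M_2)$. The fifth force and the radiative quadrupole are both proportional to $\sin^3\alpha$. Earlier analytic results linearize about a central mass, which leaves an error of order one. For equal masses the leading power is $32/(9\pi^2)\simeq0.36$ times the linearized value, so graviton mass bounds from double neutron stars have been too strong by a factor of about 2.8. We also derive the first correction in the orbital velocity, which comes from the monopole and the octupole. The force agrees with published numerical solutions.

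## 1 Introduction

Infrared modifications of gravity usually contain a light scalar, which the Vainshtein mechanism [1] hides near massive bodies. The cubic Galileon [2] is the simplest example. De Rham, Tolley and Wesley [3] computed its radiation from a binary of frequency $\Omega$, semi-major axis $a$ and velocity $v=\Omega a$. They found that the quadrupole dominates, with a power of order $v^{-1}(\Omega r_\star)^{-3/2}$ relative to general relativity (GR), where $r_\star$ is the Vainshtein radius.

That calculation places the total mass at the centre and treats the difference from the true source linearly. Related expansions about a spherical background were developed in [4–7]. For comparable masses, however, the perturbation is as large as the background throughout the orbital region. Simulations [8, 9] support the scaling laws, but at velocities far above those of pulsars, and Ref. [8] points out that the analytic coefficient should receive corrections of order one. The pulsar bound of Shao, Wex and Zhou [10] relies on that coefficient.

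The missing ingredient is the nonlinear two-body field. It has been computed numerically for the cubic Galileon by Hiramatsu, Hu, Koyama and Schmidt [11], and for kinetic screening in [12]. We know of no earlier closed form.

Here we find this field exactly and prove that it is unique. The resulting power, for a circular orbit of total mass $M$, is

$$
P=\frac{5\cdot3^{1/4}\sin^6\alpha}{256\,\pi^{3/2}\,\Gamma(9/4)^2}\,\frac{M^2\Omega^2}{M_{\rm Pl}^2}\,\frac{v^3}{(\Omega r_\star)^{3/2}}\Big[1+3.12\,v\cos^2\alpha+O(v^{3/2})\Big].\tag{1.1}
$$

We also give it for any eccentricity. The radiation is derived by matched asymptotic expansions for $a\ll\Omega^{-1}\ll r_\star$, with no incoming waves and no expansion in the mass ratio.

The construction combines known tools. A Legendre transformation turns the three-dimensional cubic Galileon equation into Laplace's equation [13, 14]. For two bodies the transform is two-valued, which leads to the branched potentials of Sommerfeld and Hobson [15]. Our regularity condition at the branch curve is the one used for $\mathbb Z_2$ harmonic functions, as in the examples of Yan and Donaldson [16]. A two-dimensional analogue is the Monge–Ampère equation on the twice-punctured plane [17].

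Section 2 derives the two-body field and the power in a general multipole. Sections 3, 4 and 5 treat the monopole, the dipole, and the quadrupole with its octupole correction. Section 6 applies the results to pulsars and states their limitations.

## 2 Pulsar Radiation in the Nonlinear Galileon Model

### 2.1 Cubic Galileon

We use the model of [3], writing $\Phi$ for the Galileon. Its Lagrangian, minimally coupled to the GR metric, is

$$
\mathcal L=-\frac34(\partial\Phi)^2\Big(1+\frac{\Box\Phi}{3\Lambda^3}\Big)+\frac{\Phi T}{2M_{\rm Pl}},\qquad \Lambda^3=m_g^2M_{\rm Pl},\qquad r_\star^3=\frac{M}{16\Lambda^3M_{\rm Pl}},\tag{2.1}
$$

where $m_g$ is the graviton mass. In flat space the field equation is

$$
\sigma_2[\Phi]-\ddot\Phi\,\nabla^2\Phi+|\nabla\dot\Phi|^2+\tfrac32\Lambda^3\Box\Phi=-\frac{\Lambda^3T}{2M_{\rm Pl}},\qquad
\sigma_2[\Phi]=\tfrac12\big[(\nabla^2\Phi)^2-(\partial_i\partial_j\Phi)^2\big].\tag{2.2}
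$$

The term linear in $\Phi$ has relative size $(r/r_\star)^{3/2}$, and we drop it. For two static point masses, $\Phi=u(\mathbf x)$ then obeys

$$
\sigma_2[u]=4\pi k\sum_{i=1,2}X_i\,\delta^3(\mathbf x-\mathbf x_i),\qquad k=\frac{\Lambda^3M}{8\pi M_{\rm Pl}},\qquad X_i=\frac{M_i}{M}.\tag{2.3}
$$

The one-body solution is $u=2\sqrt{kr}$.

The physical branch has $\nabla^2u\ge0$. Indeed, for nonnegative density the full static equation gives $(\nabla^2\Phi+\frac32\Lambda^3)^2\ge(\frac32\Lambda^3)^2$, and the bracket on the left is positive at infinity.

### 2.2 Two-Body Solution

#### 2.2.1 Construction

Let $\mathbf x_2-\mathbf x_1=d\,\mathbf n$ with $|\mathbf n|=1$. We measure lengths in units of $d$ and $u$ in units of $\sqrt{kd}$, and put $\mathbf x_1=0$. Define a function $S$ and an angle $\alpha\in(0,\pi)$ by

$$
S(\theta)=\frac{\theta-\sin\theta\cos\theta}{\pi},\qquad S(\alpha)=X_2,\qquad s=\sin\alpha,\quad c=\cos\alpha .\tag{2.4}
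$$

Note that $S'=\frac2\pi\sin^2\theta$ and $S(\pi-\theta)=1-S(\theta)$.

Set $\mathbf p=\nabla u$ and $w=\mathbf p\cdot\mathbf x-u$. The Hessians of $u(\mathbf x)$ and $w(\mathbf p)$ are inverse matrices, so $\sigma_2[u]=0$ becomes $\nabla_p^2w=0$. Each body is sent to $\mathbf p=\infty$, which suggests two copies of $\mathbf p$-space branched along a circle.

We found the solution by superposing three harmonic functions on this space: Hobson's Green function and the two lowest oblate spheroidal harmonics. Their coefficients are chosen to keep $\mathbf x=\nabla_pw$ finite on the circle. We now state the result and verify it directly.

Take polar coordinates $(\psi,\mathbf N)$ on the three-sphere, with $0\le\psi\le\pi$ and $\mathbf N=\eta\,\mathbf n+\mathbf N_\perp$ a unit vector. Let $\chi$ be the geodesic distance from the point $(\alpha,\mathbf n)$,

$$
\cos\chi=c\cos\psi+s\,\eta\sin\psi .\tag{2.5}
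$$

Let $\Sigma$ be the three-sphere without the three points $\psi=0$, $\psi=\pi$ and $\chi=0$. The solution is given parametrically on $\Sigma$ by

$$
\boxed{\begin{aligned}
\mathbf p&=(c-s\,\eta\cot\psi)\,\mathbf n+\frac{s\,\mathbf N_\perp}{\sin\psi},\\
\mathbf x&=S(\psi)\,\mathbf n+S(\pi-\chi)\,\frac{\mathbf p}{p^3},\\
u&=\frac2\pi\Big[(\pi-\chi)\frac{\sin\psi}{\sin\chi}+c\,\psi\Big].
\end{aligned}}\tag{2.6}
$$

Equation (2.5) and the first line of (2.6) imply

$$
p\equiv|\mathbf p|=\frac{\sin\chi}{\sin\psi},\qquad \mathbf p\cdot\mathbf n\,\sin^2\psi=c-\cos\psi\cos\chi .\tag{2.7}
$$

All three functions in (2.6) are smooth on $\Sigma$. This includes the point $\chi=\pi$, because $S(\beta)/\sin^3\beta$ and $\beta/\sin\beta$ are even and analytic at $\beta=0$.

The variables $\xi=\cot\psi$, $\eta$ and the azimuth $\varphi$ about $\mathbf n$ are oblate spheroidal coordinates for $\mathbf p$, with

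$$
d^3p=sD\,d\xi\,d\eta\,d\varphi,\qquad D=s^2(\xi^2+\eta^2)=|\mathbf n\cos\chi-\mathbf p\cos\psi|^2 .\tag{2.8}
$$

Hence $\mathbf p$ is a local coordinate on $\Sigma$ except on the circle $\mathcal C$ where $\psi=\chi=\pi/2$.

#### 2.2.2 Field equation

Write $\bar S=S(\pi-\chi)$. Using (2.7) and $\mathbf p\cdot d(\mathbf p/p^3)=2\,d(1/p)$, we find

$$
\begin{aligned}
\frac\pi2\,\mathbf p\cdot d\mathbf x&=(c-\cos\psi\cos\chi)\,d\psi-\sin\psi\sin\chi\,d\chi+(\pi-\chi+\sin\chi\cos\chi)\,d(1/p)\\
&=d\big[c\,\psi+(\pi-\chi)/p\big].
\end{aligned}\tag{2.9}
$$

Thus $du=\mathbf p\cdot d\mathbf x$.

Next we compute $H_{ij}=\partial x_i/\partial p_j$ away from $\mathcal C$. Write $\mathbf n=\hat{\mathbf p}\cos\vartheta+\mathbf t\sin\vartheta$, with $\mathbf t$ a unit vector orthogonal to $\hat{\mathbf p}$. Set $A=\cos\chi$ and $B=p\cos\psi$, so that

$$D=A^2\sin^2\vartheta+(A\cos\vartheta-B)^2 .$$

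Differentiating (2.7) with respect to $\mathbf p$ gives

$$
A\nabla\chi-B\nabla\psi=\hat{\mathbf p}\sin\psi,\qquad B\nabla\chi+(A-2B\cos\vartheta)\nabla\psi=\mathbf n\sin\psi .
$$

The solution of this pair is

$$
\nabla\psi=\frac{\sin\psi}{D}(A\mathbf n-B\hat{\mathbf p}),\qquad \nabla\chi=\frac{\sin\psi}{D}\big[(A-2B\cos\vartheta)\hat{\mathbf p}+B\mathbf n\big].
$$

From (2.6),

$$
H=\frac{\bar S}{p^3}(1-3\hat{\mathbf p}\otimes\hat{\mathbf p})+\frac2\pi\sin^2\psi\,(\mathbf n\otimes\nabla\psi-\hat{\mathbf p}\otimes\nabla\chi).
$$

In the basis $(\hat{\mathbf p},\mathbf t,\hat{\boldsymbol\varphi})$, with $\gamma=\frac2\pi\sin^3\chi$, this is

$$
p^3H=\bar S\begin{pmatrix}-2&0&0\\0&1&0\\0&0&1\end{pmatrix}+\frac{\gamma\sin\vartheta}{D}\begin{pmatrix}-A\sin\vartheta&A\cos\vartheta-B&0\\A\cos\vartheta-B&A\sin\vartheta&0\\0&0&0\end{pmatrix}.\tag{2.10}
$$

The matrix is symmetric and traceless, and

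$$
-D\det H=\frac{\bar S}{p^9}\Big[2\bar S^2D+\gamma\sin^2\vartheta\,(\gamma+3\bar S\cos\chi)\Big].\tag{2.11}
$$

The function $\gamma+3\bar S\cos\chi$ vanishes at $\chi=\pi$ and has derivative $-3\bar S\sin\chi$, so it is positive for $\chi<\pi$. Therefore

$$\det H\le-2(\bar S/p^3)^3<0\quad\text{off }\mathcal C .$$

By continuity this also holds at $\chi=\pi$, where $\bar S/p^3\to2s^3/(3\pi)$. On $\mathcal C$, the right side of (2.11) equals $2s^2/\pi^2>0$.

By (2.8), the Jacobian of $\mathbf x$ with respect to $(\xi,\eta,\varphi)$ has magnitude $sD|\det H|$. So $\mathbf x$ is a local diffeomorphism on all of $\Sigma$, including $\mathcal C$.

Locally, then, $u$ is a smooth function of $\mathbf x$ with gradient $\mathbf p$. Off $\mathcal C$ its Hessian is $H^{-1}$, and

$$
\sigma_2[u]=\frac{{\rm tr}\,H}{\det H}=0 .\tag{2.12}
$$

The equation $\sigma_2[u]=0$ extends to $\mathcal C$ by continuity.

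To identify the branch, note that $H$ has a positive azimuthal eigenvalue and a negative determinant. The eigenvalues of $H^{-1}$ are therefore $\lambda_1,\lambda_2>0$ and $-\lambda_1\lambda_2/(\lambda_1+\lambda_2)$. It follows that $\nabla^2u>0$ and that

$$
Z_{ij}[u]=\delta_{ij}\nabla^2u-\partial_i\partial_ju\tag{2.13}
$$

is positive definite off $\mathcal C$.

On $\mathcal C$ the only nonzero eigenvalue of the Hessian is the azimuthal one, $p^3/\bar S=2$. There $Z$ vanishes along the circle and is positive in the two meridional directions. In particular $n_in_jZ_{ij}>0$ everywhere.

#### 2.2.3 Behaviour at the bodies

As $\psi\to0$ we have $\psi=s/p+O(p^{-2})$ and $\chi=\alpha+\psi\cos\vartheta+O(\psi^2)$. Hence

$$
\mathbf x=X_1\frac{\hat{\mathbf p}}{p^2}+\frac{2s^3}{3\pi}\,\frac{\mathbf n-3\hat{\mathbf p}\cos\vartheta}{p^3}+O(p^{-4})
=X_1\frac{\mathbf p-\mathbf q}{|\mathbf p-\mathbf q|^3}+O(p^{-4}),\qquad \mathbf q=-\frac{2s^3}{3\pi X_1}\,\mathbf n .
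$$

Inverting this expansion, which may be differentiated, gives

$$
\nabla u=\sqrt{X_1/|\mathbf x|}\;\hat{\mathbf x}+\mathbf q+O(|\mathbf x|^{1/2}).\tag{2.14}
$$

Now $\sigma_2[u]=\frac12\partial_i(Z_{ij}\partial_ju)$. The flux of this current through a shrinking sphere tends to $4\pi X_1$, as (2.3) requires.

Body 2, at $\psi\to\pi$, follows from the symmetry $(\alpha,\psi,\mathbf n)\to(\pi-\alpha,\pi-\psi,-\mathbf n)$ at fixed $\eta$ and $\mathbf N_\perp$. This leaves $\mathbf p$ unchanged, moves the origin to $\mathbf x_2$ and shifts $u$ by a constant.

#### 2.2.4 Behaviour at large distances

As $\chi\to0$ we have $\mathbf p\to0$ and $|\mathbf x|\to\infty$. The function $h=w+1/p$ is harmonic, and its gradient $S(\psi)\mathbf n-S(\chi)\mathbf p/p^3$ is bounded. It is therefore regular at $\mathbf p=0$:

$$
h={\rm const}+\sum_{\ell\ge1}f_\ell\,p^\ell L_\ell(\cos\vartheta),\tag{2.15}
$$

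where $L_\ell$ are the Legendre polynomials.

The coefficients can be read off on the axis $\vartheta=0$. There

$$\psi=\alpha+\chi,\qquad p=c-s\cot\psi,\qquad h'(p)=S(\psi)-S(\chi)/p^2 .$$

Since $p^2S'(\psi)=S'(\chi)$, we obtain

$$
(p^2h')'=2p\,S(\psi),\qquad \frac{dS(\psi)}{dp}=\frac{2s^3}{\pi(1-2cp+p^2)^2}.
$$

The last expression generates the Gegenbauer polynomials $C^{(2)}_j(c)$. Comparing powers of $p$ yields $f_1=X_2$ and

$$
f_\ell=\frac{4\sin^3\alpha\;C^{(2)}_{\ell-2}(\cos\alpha)}{\pi(\ell-1)\ell(\ell+1)}\quad(\ell\ge2),\qquad f_2=\frac{2\sin^3\alpha}{3\pi},\qquad f_3=f_2\cos\alpha .\tag{2.16}
$$

Moving the origin to the centre of mass subtracts $X_2\,\mathbf n\cdot\mathbf p$ from $w$. This removes $f_1$ and changes no other $f_\ell$.

The field $u$ is the stationary value over $\mathbf p$ of $\mathbf p\cdot\mathbf x+1/p-h$. We expand about $\mathbf p=\hat{\mathbf x}/\sqrt r$, restore units and drop a constant:

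$$
u=2\sqrt{kr}-\sqrt{kd}\,\Big[\sum_{\ell\ge2}f_\ell\Big(\frac dr\Big)^{\ell/2}L_\ell(\mathbf n\cdot\hat{\mathbf x})+O\big((d/r)^{5/2}\big)\Big].\tag{2.17}
$$

The remainder consists of terms at least quadratic in the $f_\ell$.

#### 2.2.5 Single-valuedness and uniqueness

We must still show that (2.6) assigns exactly one value of $u$ to each point of space.

The transverse part of $\mathbf x$ vanishes only on the great circle $\mathbf N_\perp=0$, which the three punctures cut into three arcs. On each arc $z=\mathbf x\cdot\mathbf n$ is strictly monotonic, because $\mathbf x$ is a local diffeomorphism. The limits found above then show that the arcs map onto $(-\infty,0)$, $(0,1)$ and $(1,\infty)$. So no point of $\Sigma$ maps to either body.

The punctures are sent to $\mathbf x_1$, $\mathbf x_2$ and infinity. Hence $\mathbf x:\Sigma\to\mathbb R^3\setminus\{\mathbf x_1,\mathbf x_2\}$ is a proper local diffeomorphism, and thus a covering. Since $\Sigma$ is connected and the target is simply connected, it is a diffeomorphism.

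For uniqueness, let $\tilde u$ be any continuous function such that:

- away from the bodies it is $C^2$, with $\sigma_2[\tilde u]=0$ and $\nabla^2\tilde u\ge0$;
- $\tilde u-\tilde u(\mathbf x_i)\sim2\sqrt{kX_i|\mathbf x-\mathbf x_i|}$ at each body;
- $\tilde u-2\sqrt{kr}$ tends to a constant at infinity.

Shift $\tilde u$ so that $\tilde u-u\to0$ at infinity. The field equation says that $\nabla^2\tilde u$ equals the Frobenius norm of the Hessian, so $Z[\tilde u]\ge0$.

For $\lambda>1$ and $\epsilon>0$, consider $W=\lambda u-\tilde u+\epsilon z^2$. It has a strict local minimum at each body. Elsewhere,

$$
(\lambda Z[u]+Z[\tilde u])_{ij}\,\partial_i\partial_jW=2\sigma_2[\lambda u]-2\sigma_2[\tilde u]+2\epsilon\,(\lambda Z[u]+Z[\tilde u])_{zz}>0 .
$$

Thus $W$ has no local maximum, and its maximum over any ball lies on the boundary. Taking $\epsilon\to0$, $\lambda\to1$ and then the radius to infinity gives $u\le\tilde u$. Exchanging the two functions gives $u=\tilde u$.

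#### 2.2.6 Comparison with numerical solutions

In (2.14) the radial self-field exerts no net force, so the force on body 1 is $-M_1\mathbf q/(2M_{\rm Pl})$. In physical units,

$$
\mathbf F_1=-\mathbf F_2=\frac{m_gM}{3\pi}\sqrt{\frac{GM}{d}}\;\sin^3\alpha\;\mathbf n .\tag{2.18}
$$

Ref. [11] measures the fractional deviation $Q_1$ from the force that a test body would feel in the field of $M_1$ alone. Our result is

$$Q_1=\frac{f_2}{X_2\sqrt{X_1}}-1 .$$

For $M_2/M_1=1/80$ and $1/10$ this gives $-0.039$ and $-0.134$. The empirical fit of [11], $-0.56(M_2/M_1)^{0.6}$, gives $-0.040$ and $-0.141$.

For small $X_2$ we find $Q_1\simeq-\frac3{10}(3\pi X_2/2)^{2/3}$. This confirms the exponent $2/3$ suggested in [11] by a rough estimate, and fixes its coefficient.

### 2.3 Galileon Radiation

#### 2.3.1 Matching

Now let $d(t)$ and $\mathbf n(t)$ follow a Kepler orbit. In the near zone $r\ll\Omega^{-1}$, time derivatives and metric corrections are of relative order $v^2$ at the orbital scale. The leading field is therefore (2.6), evaluated at the instantaneous positions.

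The degeneracy of $Z$ on $\mathcal C$ does not obstruct the expansion in $v$. Each order contains finitely many azimuthal harmonics about $\mathbf n$, and on each harmonic the linearized operator is elliptic in the meridional plane.

For $r\gg d$ we write $\Phi=2\sqrt{kr}+\phi$. By (2.17) the perturbation is small there for every mass ratio, and (2.2) becomes

$$
-3\ddot\phi+4\,\partial_r^2\phi+\frac2r\,\partial_r\phi+\frac1{r^2}\nabla^2_{S^2}\phi=0 .\tag{2.19}
$$

The outgoing modes are $r^{1/4}H^{(1)}_\nu(\kappa r)\,Y_{\ell m}\,e^{-i\omega t}$ with $\kappa=\sqrt3\,\omega/2$. As in [3], we take $\nu=(2\ell+1)/4$ for $\ell\ge1$ and $\nu=-1/4$ for $\ell=0$.

In the overlap region $d\ll r\ll\Omega^{-1}$, the source fixes the coefficient $\mathcal A_\ell(t,\hat{\mathbf x})$ of $r^{1/4-\nu}$. For $\ell\ge2$, Eq. (2.17) gives

$$
\mathcal A_\ell=-\sqrt k\,f_\ell\,d^{(\ell+1)/2}L_\ell(\mathbf n\cdot\hat{\mathbf x}).\tag{2.20}
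$$

Expand $\mathcal A_\ell=\sum_j\mathcal A_{\ell j}e^{-ij\Omega t}$. The coefficient of $(2/\kappa r)^\nu$ in $H^{(1)}_\nu(\kappa r)$ is $-i\Gamma(\nu)/\pi$. The matched wave at frequency $\omega=j\Omega>0$ is therefore

$$
\phi_{\ell j}=\frac{i\pi}{\Gamma(\nu)}\Big(\frac\kappa2\Big)^{\nu}\mathcal A_{\ell j}\;r^{1/4}H^{(1)}_\nu(\kappa r).\tag{2.21}
$$

#### 2.3.2 Energy flux

The energy crossing a sphere per unit time is [3, 8]

$$-\frac{2\sqrt{kr}}{\Lambda^3}\oint\dot\phi\,\partial_r\phi\;d^2\hat x .$$

Averaging over an orbit and using $|H^{(1)}_\nu|^2\to2/(\pi\kappa r)$ gives

$$
P_\ell=\frac{8\pi\sqrt k}{\Lambda^3\,\Gamma(\nu)^2}\sum_{j\ge1}j\Omega\Big(\frac{\sqrt3\,j\Omega}{4}\Big)^{2\nu}\oint|\mathcal A_{\ell j}|^2\,d^2\hat x .\tag{2.22}
$$

Define the reference power

$$
P_\star=\frac{M^2\Omega^2}{M_{\rm Pl}^2(\Omega r_\star)^{3/2}}=64\sqrt2\,\pi^{3/2}\,\frac{k^{3/2}\Omega^{1/2}}{\Lambda^3}.
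$$

Inserting (2.20) and applying the addition theorem, we obtain for $\ell\ge2$

$$
P_\ell=\frac{\pi^{3/2}}{8\sqrt2}\Big(\frac{\sqrt3}{4}\Big)^{\ell+1/2}\frac{f_\ell^2\,v^{\ell+1}P_\star}{\Gamma\big(\frac{2\ell+5}{4}\big)^2}\sum_{j\ge1}\sum_m j^{\ell+3/2}\,\big|Y_{\ell m}(\tfrac\pi2,0)\big|^2\,I_{\ell mj}(e)^2 .\tag{2.23}
$$

The eccentricity $e$ enters through the Hansen coefficients

$$
I_{\ell mj}(e)=\frac1{2\pi}\int_0^{2\pi}(1-e\cos E)^{(\ell+3)/2}\cos\big[m\theta-j(E-e\sin E)\big]\,dE ,\tag{2.24}
$$

where $E$ and $\theta$ are the eccentric and true anomalies. These differ from the eccentricity functions of [3, 10], which set $\theta=\Omega t$.

As a check, the linearized method of [3] gives (2.23) with $f_\ell$ replaced by

$$
f_\ell^{\rm lin}=X_2X_1^{(\ell+1)/2}+(-1)^\ell X_1X_2^{(\ell+1)/2}.\tag{2.25}
$$

Since $C^{(2)}_{\ell-2}(1)=(\ell-1)\ell(\ell+1)/6$, we have $f_\ell/f_\ell^{\rm lin}\to1$ as $X_2\to0$. The two methods thus agree for every $\ell\geq2$ in the test-mass limit.

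#### 2.3.3 Accuracy

We hold the mass ratio and eccentricity fixed. At $r\sim\Omega^{-1}$, the multipole $\ell\ge2$ has size $v^{(\ell+1)/2}$ relative to the background. There are three kinds of correction.

- Terms quadratic in $\phi$ have size $v^3$ there. They change the quadrupole amplitude by a relative $O(v^{3/2})$. For the same reason, (2.23) is the leading power in its own channel only for $\ell\le4$.
- Near-zone corrections shift the $f_\ell$ by $O(v^2)$. They also generate a monopole wave of size $v^2$ and a dipole wave of size $v^3$.
- The part of (2.21) that is regular at the origin acts back on the near zone at relative order $v^{5/2}$ or higher.

The total power is therefore

$$
P=(P_2+P_3+P_0)\Big[1+O(v^{3/2})+O\big((\Omega r_\star)^{-3/2}\big)\Big],\tag{2.26}
$$

where $P_3$ and $P_0$ are smaller than $P_2$ by one power of $v$.

## 3 Power Emission in Monopole

### 3.1 Relativistic Corrections

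The monopole first appears at order $v^2$ in the near zone. A conservation law determines it without solving for the field at that order.

Without the linear term, Eq. (2.2) can be written as

$$
\partial_i\Big(\tfrac12Z_{ij}\partial_j\Phi-\ddot\Phi\,\partial_i\Phi\Big)+\tfrac12\partial_t^2|\nabla\Phi|^2=4\pi k\sum_iX_i\frac{d\tau_i}{dt}\,\delta^3(\mathbf x-\mathbf x_i),\tag{3.1}
$$

where $\tau_i$ is proper time. We integrate this over a ball of radius $R$ in the overlap region, about the centre of mass.

Shift symmetry preserves this conservation form in the curved metric. Metric corrections to the time-derivative terms are of higher order in $v$, and those to the surface term decay as $GM/R$. At this order gravity therefore contributes only through $d\tau_i/dt$.

If the spherical part of $\phi$ contains $\delta k\sqrt{r/k}$, the $R$-independent part of the first surface term is $4\pi(k+\delta k)$. In the terms with two time derivatives we may replace $\Phi$ by $u$. By (2.17), the surface integral of $\ddot u\,\partial_ru$ is then $O(\Omega^2kd^3/R)$.

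The remaining term requires $\int|\nabla u|^2$. We use the identity

$$2\sigma_2[u]=\partial_i\partial_j\big(\partial_iu\,\partial_ju-\delta_{ij}|\nabla u|^2\big),$$

which holds distributionally because $|\nabla u|^2$ and its gradient are locally integrable. Multiplying by $r^2$ and integrating by parts twice gives

$$
8\pi k\sum_iX_i|\mathbf x_i|^2=8\pi kR^2+2R\oint|\nabla_Tu|^2\,dA-4\int_{r<R}|\nabla u|^2\,d^3x ,\tag{3.2}
$$

where $\nabla_T$ is the gradient tangent to the sphere. By (2.17), the surface term is $O(kd^3/R)$.

Substituting into the integral of (3.1) and equating the $R$-independent terms, we find

$$
1+\frac{\delta k}{k}=\sum_iX_i\frac{d\tau_i}{dt}+\frac14\frac{d^2}{dt^2}\sum_iX_i|\mathbf x_i|^2 .\tag{3.3}
$$

This holds for every mass ratio. It coincides with the coupling to the linear mode function $1-(\omega r)^2/4$ of [3], so the nonlinearity does not renormalize the monopole.

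### 3.2 Power

Let $K$ be the kinetic energy and $U=GM_1M_2/d$. Then

$$\sum_iM_i\frac{d\tau_i}{dt}=M-K-2U,\qquad \frac{d^2}{dt^2}\sum_iM_i|\mathbf x_i|^2=4K-2U .$$

Equation (3.3) reduces to

$$
\frac{\delta k}{k}=-\frac{5U}{2M}=-\frac52X_1X_2\,v^2\,\frac ad .\tag{3.4}
$$

The Fourier coefficients of $a/d$ are $J_j(je)$. Using $\mathcal A_0=\delta k/\sqrt k$ in (2.22) gives

$$
P_0=\frac{25\sqrt{2\pi}}{128\cdot3^{1/4}\,\Gamma(3/4)^2}\,(X_1X_2)^2\,v^4P_\star\sum_{j\ge1}j^{1/2}J_j(je)^2 .\tag{3.5}
$$

This vanishes for circular orbits. At order $e^2$ it is smaller than the monopole formula of [3] by the factor $|Y_{00}|^2=1/(4\pi)$. At higher orders the eccentricity dependence also differs.

## 4 Dipole Radiation

The exact result $f_1=X_2$ says that the far field is centred on the centre of mass. The leading dipole therefore vanishes in the nonlinear theory, for all mass ratios.

Relativistic corrections leave a residual $f_1=O(v^2)$ in the centre-of-mass frame. By (2.22) this radiates $P_1=O(v^6P_\star)$, which is below the error in (2.26).

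## 5 Quadrupole Radiation

### 5.1 Leading Contribution

For $\ell=2$ the nonzero equatorial harmonics are $|Y_{2,\pm2}|^2=15/(32\pi)$ and $|Y_{20}|^2=5/(16\pi)$. Equations (2.16) and (2.23) give

$$
\boxed{P_2=\frac{5\cdot3^{1/4}}{256\,\pi^{3/2}\,\Gamma(9/4)^2}\,\sin^6\alpha\;g(e)\,v^3P_\star\simeq3.60\times10^{-3}\,\sin^6\alpha\;g(e)\,v^3P_\star ,}\tag{5.1}
$$

with

$$
g(e)=\sum_{j\ge1}\Big(\frac j2\Big)^{7/2}\Big[I_{2,2,j}^2+I_{2,-2,j}^2+\tfrac23I_{2,0,j}^2\Big].\tag{5.2}
$$

For small $e$ the coefficients that contribute are

$$I_{2,2,2}\simeq1-\tfrac{49}{16}e^2,\qquad I_{2,2,3}\simeq\tfrac54e,\qquad I_{2,2,1}\simeq-\tfrac{11}4e,\qquad I_{2,0,1}\simeq-\tfrac34e .$$

Hence $g=1+1.035\,e^2+O(e^4)$.

On any given orbit, the ratio to the linearized power is

$$
\frac{P_2}{P_2^{\rm lin}}=\left[\frac{2\sin^3\alpha}{3\pi X_1X_2(\sqrt{X_1}+\sqrt{X_2})}\right]^2 .\tag{5.3}
$$

For equal masses $\alpha=\pi/2$, and the ratio is $32/(9\pi^2)$. To check the normalization, one can insert $(f_2^{\rm lin})^2=1/8$ into (2.23) with $e=0$. This reproduces Eq. (2.6) of [8].

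### 5.2 Subleading Corrections

The octupole enters at the same order as the monopole, and it survives for circular orbits. Its equatorial harmonics are $|Y_{31}|^2=21/(64\pi)$ and $|Y_{33}|^2=35/(64\pi)$. For $e=0$,

$$
\frac{P_3}{P_2}=\frac{\sqrt3}{4}\,\frac{\Gamma(9/4)^2}{\Gamma(11/4)^2}\,\frac{21+35\cdot3^{9/2}}{30\cdot2^{7/2}}\;v\cos^2\alpha\simeq3.12\,v\cos^2\alpha .\tag{5.4}
$$

Together with (5.1), this gives (1.1).

### 5.3 Comparison with GR

The Peters–Mathews power [18] is

$$
P_{\rm GR}=\frac{4(X_1X_2)^2M^2\Omega^2v^4}{5\pi M_{\rm Pl}^2}\,F(e),\qquad F(e)=\frac{1+\frac{73}{24}e^2+\frac{37}{96}e^4}{(1-e^2)^{7/2}} .
$$

Kepler's law gives $(\Omega r_\star)^{3/2}=\sqrt{\pi/2}\;v^{3/2}\,\Omega/m_g$. Therefore

$$
\frac{P_2}{P_{\rm GR}}\simeq1.13\times10^{-2}\,\frac{\sin^6\alpha}{(X_1X_2)^2}\,\frac{g(e)}{F(e)}\,\frac{m_g}{\Omega}\,v^{-5/2}.\tag{5.5}
$$

## 6 Discussion

Table 1 evaluates the correction for three of the pulsars considered in [3], and for a small mass ratio. Even at $1{:}80$, linearization overestimates the power by about 30%.

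| System | $X_2$ | $\alpha$ | $f_2$ | $P_2/P_2^{\rm lin}$ |
|---|---|---|---|---|
| B1913+16 | 0.490 | 1.555 | 0.212 | 0.360 |
| J0737–3039 | 0.483 | 1.544 | 0.212 | 0.360 |
| J1738+0333 | 0.110 | 0.843 | 0.0884 | 0.499 |
| $M_2/M_1=1/80$ | 0.0123 | 0.391 | 0.0118 | 0.765 |

*Table 1. Quadrupole coefficient and ratio to the linearized power, from (2.4), (2.16) and (5.3).*

The power is linear in $m_g$, so the nonlinear correction weakens bounds from double neutron stars by $9\pi^2/32\simeq2.8$. The double pulsar bound of [10], $m_g\lesssim3\times10^{-28}$ eV, becomes about $9\times10^{-28}$ eV.

Later timing of that system confirms the GR decay rate to $1.3\times10^{-4}$ at 95% confidence [19]. Its parameters are $\Omega=4.68\times10^{-19}$ eV, $v=2.08\times10^{-3}$ and $e=0.088$. Equation (5.5) then gives $P_2/P_{\rm GR}\simeq1.9\times10^{24}\,(m_g/{\rm eV})$, and so

$$
m_g\lesssim7\times10^{-29}\ {\rm eV}.\tag{6.1}
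$$

The gain over [10] comes from the newer data. What our calculation adds is a controlled coefficient.

These results have three limitations.

- **Status of the derivation.** Existence, uniqueness and the multipoles of the static solution are proved for Eq. (2.3). The radiation formulas are asymptotic expansions in the usual post-Newtonian sense. We have not compared their normalization with the simulations [8, 9], which use extended sources and much larger velocities.
- **The outer wave zone.** By (2.21), the ratio $|\partial^2\phi|/|\partial^2\sqrt{kr}|$ grows as $v^{3/2}(\Omega r)^{5/4}$. We impose the outgoing condition and evaluate the flux where this ratio is small. If $\Omega r_\star\ll v^{-6/5}$, it stays small all the way out. Otherwise the wave becomes nonlinear before reaching $r_\star$, and we assume that no significant radiation returns from there. The bound (6.1) lies in this second regime. The same assumption is implicit in [3, 10].
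- **The matter coupling.** As in [3, 10], the bodies are point masses with scalar charge proportional to mass. Strong-field corrections to the charges would rescale the result and, if unequal, restore a dipole.

Within this model, the Vainshtein scaling found in [3] survives the nonlinear treatment of the orbital region. Its coefficient is given for every mass ratio by (5.1), and its first velocity correction by (3.5) and the $\ell=3$ case of (2.23).
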